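\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\sol}[1]{\langle #1\rangle}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks

\title[Scalar Bilinear Equations for Joint Distributions]{Scalar Bilinear Equations and Joint Distributions of KPZ-Class Models}
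\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the joint distribution functions of geometric last passage percolation, at any number of space-like points and with arbitrary boundary data, satisfy the scalar Hirota bilinear difference equation in each point separately. There are three further results. (i) The six bilinear equations found by Rodriguez for one-point distributions hold unchanged for joint distributions, with arbitrary initial data and an arbitrary moving wall. (ii) The $k$-point distribution function of the KPZ fixed point satisfies a closed scalar PDE for all initial data. No auxiliary matrix unknowns appear in these equations. (iii) The space-like hypothesis cannot be removed. At time-like separation the two-point function of the inhomogeneous model satisfies no local polynomial equation at all, although it is a contour integral of solutions of Hirota's equation.
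\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The universality class named after Kardar, Parisi and Zhang \cite{KPZ86} contains random growth models, exclusion processes and last passage percolation (LPP). Its conjectural universal limit is the KPZ fixed point \cite{MQR21}. Quastel and Remenik \cite{QR22} found that the one-point distributions of the fixed point solve the Kadomtsev--Petviashvili (KP) equation, and polynuclear growth is related in the same way to the Toda lattice \cite{MQR22}. Rodriguez \cite{Rod25} then showed that the one-point distributions of six classical particle systems satisfy the equations in Table \ref{tab}, which are forms or limits of the Hirota bilinear difference equation (HBDE) \cite{Hir81}. He treats general one-sided initial data and, for two of the models, packed initial data behind a moving wall.

For several points, the known equations with general data are equations for an auxiliary matrix. This is the case in \cite{QR22,MQR22} and in the recent work \cite{Rod26}, which derives non-abelian Hirota--Miwa equations for eighteen models. There all points are shifted together, and the bilinear equation for the distribution function acquires a forcing term built from the matrix. Closed scalar equations for the Airy$_2$ process, which corresponds to one particular initial condition, are given in \cite{AvM05,Wan09} and \cite[Thm.~1.9]{QR22}. One is led to ask whether joint distribution functions satisfy closed scalar equations in general.

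We show that they do for space-like points and that they do not for time-like points. In the space-like case one should move the points one at a time. The equation is then exactly the one-point equation.

\subsection{Main Results}

We begin with a model from which the six particle systems can be obtained. Sites $v=(m,n)\in\Z^2$ are ordered coordinatewise, and we say that $v$ lies \emph{above} $u$ if $v\ge u$. A family of sites is \emph{space-like} if none of them exceeds another strictly in both coordinates. Let $\alpha_m,\beta_n>0$ with $\alpha_m\beta_n<1$, and let $w_v$ be independent weights with
\[
\PP(w_{(m,n)}=j)=(1-\alpha_m\beta_n)(\alpha_m\beta_n)^j,\qquad j\ge0.
\]
Write $L(u,v)$ for the largest total weight of an up-right path from $u$ to $v$, endpoints included. Fix a space-like set $U$ of \emph{sources}, possibly infinite, with arbitrary heights $\sigma:U\to\Z$, and set
\[
G(v)=\sup\{\sigma(u)+L(u,v):u\in U,\ u\le v\},\qquad \sup\emptyset=-\infty .
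\]
This includes LPP with arbitrary values prescribed along any down-right path. For \emph{points} $p_i=(m_i,n_i,h_i)\in\Z^3$ with sites $v_i=(m_i,n_i)$, define
\[
F(p_1,\dots,p_k)=\PP\bigl(G(v_i)\le h_i\text{ for }i=1,\dots,k\bigr).
\]
We use the HBDE in the form
\begin{equation}\label{H}
F_{m,n,h}F_{m-1,n-1,h}=(1-q)F_{m-1,n,h}F_{m,n-1,h}+qF_{m,n,h-1}F_{m-1,n-1,h+1},\qquad q=\alpha_m\beta_n.
\end{equation}

\begin{theorem}[\textbf{Space-Like Joint Distributions}]\label{thm:main}
Let $v_1,\dots,v_k$ be space-like, and suppose that no $v_i$ with $i\ne r$ lies above $v_r$. Then $F$, as a function of $p_r$ alone, satisfies \eqref{H} at $p_r=(m,n,h)$, unless $(m,n)\in U$ and $h<\sigma(m,n)$.

If $U$ is finite, $F$ is the only function on space-like configurations that satisfies these equations and the following boundary conditions:
\begin{enumerate}
\item[(i)] $F=1$ if $k=0$, and $F=0$ if $h_i<\sigma(u)$ for some $i$ and some source $u\le v_i$;
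\item[(ii)] $F$ is unchanged by deleting a point that lies above no source, or the higher of two points at the same site.
\end{enumerate}
\end{theorem}

\begin{table}[tbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}clll@{}}
\toprule
\textbf{\#}&\textbf{Bilinear Equation}&\textbf{Model}&$m$\\
\midrule
(1)&$[D_t-\tfrac12D_a^2]\,F_{t,a,n}\cdot F_{t,a,n-1}=0$&RBM&$t$\\
(2)&$[D_t-(e^{-D_a}-1)]\,F_{t,a,n}\cdot F_{t,a,n-1}=0$&TASEP&$a+n$\\
(3)&$[D_t-(e^{D_a}-1)]\,F_{t,a,n}\cdot F_{t,a+1,n-1}=0$&Push-TASEP&$t$\\
(4)&$[e^{D_t}-(1-q)e^{-D_a}-q]\,F_{t,a,n}\cdot F_{t,a,n-1}=0$&Parallel TASEP&$a+n$\\
(5)&$[e^{D_t}-(1-q)e^{-D_a}-q]\,F_{t,a,n}\cdot F_{t+1,a,n-1}=0$&Bernoulli blocking&$a+n$\\
(6)&$[e^{D_t}-qe^{D_a}-(1-q)]\,F_{t,a,n}\cdot F_{t+1,a+1,n-1}=0$&Bernoulli pushing&$t+a+n$\\
\bottomrule
\end{tabular}
\medskip
\caption{The equations of \cite{Rod25}, and the coordinate $m$ used to order the points.}
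\label{tab}
\end{table}

Next we describe the particle systems. Particles $Y_1,Y_2,\dots$ are labelled from right to left and start at arbitrary ordered positions $y_n$. For reflected Brownian motions (RBM),
\[
Y_n(t)=y_n+B_n(t)-\sup_{s\le t}\,[y_n+B_n(s)-Y_{n-1}(s)]^+
\]
with independent standard Brownian motions $B_n$. In TASEP each particle jumps one step to the right at rate one if the target site is empty. In Push-TASEP it jumps one step to the left at rate one and pushes the adjacent particles along. In models (4), (5) and (6), $Y_n(t+1)$ equals, respectively,
\[
(Y_n(t)+\xi)\wedge(Y_{n-1}(t)-1),\quad (Y_n(t)+\xi)\wedge(Y_{n-1}(t+1)-1),\quad (Y_n(t)+\xi-1)\wedge(Y_{n-1}(t+1)-1),
\]
where the $\xi\in\{0,1\}$ are independent with $\PP(\xi=0)=q\in(0,1)$. The \emph{wall} $Y_0$ is either $+\infty$ or a deterministic path starting ahead of $y_1$. For RBM it is any continuous path. In the other models it is any right-continuous path with unit jumps in the direction in which the particles move.

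\begin{theorem}[\textbf{Particle Systems}]\label{thm:particles}
Take any model in Table \ref{tab}, with any initial data and any wall, and let
\[
F=\PP\bigl(Y_{n_i}(t_i)>a_i\text{ for }i=1,\dots,k\bigr),\qquad t_i>0 .
\]
Suppose that $n_1>\dots>n_k\ge1$ and $m_1<\dots<m_k$, with $m_i$ as in the table. Then, for each $r$ with $n_r\ge2$, $F$ satisfies the equation of the model in the variables $(t,a,n)=(t_r,a_r,n_r)$. In (1) we assume $a<Y_0(t)$, and in (2) and (3) that the wall does not jump at time $t$.
\end{theorem}

Already for $k=1$ this extends \cite{Rod25}, since a wall and general initial data are present together. In models (2), (4) and (5) the times $t_i$ are unrestricted. In models (2), (4), (5) and (6), every equal-time distribution is covered once redundant constraints are dropped.

For the KPZ fixed point $\hh(t,x)$, the equations in the separate points combine into one equation at a single time. Let UC denote the upper semicontinuous functions $\hh_0:\R\to[-\infty,\infty)$, not identically $-\infty$, with $\hh_0(x)\le A(1+|x|)$ for some $A$.

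\begin{theorem}[\textbf{KPZ Fixed Point}]\label{thm:fp}
Let $\hh_0\in\mathrm{UC}$, $t>0$ and $x_1<\dots<x_k$. Then
\[
\Phi=\log\PP\bigl(\hh(t,x_i)\le a_i\text{ for }i=1,\dots,k\bigr)
\]
is smooth and satisfies
\begin{equation}\label{PDE}
\partial_t\partial_{a_1}\cdots\partial_{a_k}\Phi+\sum_{r=1}^k\Bigl(\prod_{i\ne r}\partial_{a_i}\Bigr)\Bigl[\tfrac14\partial_{x_r}^2\Phi+\tfrac1{12}\partial_{a_r}^4\Phi+\tfrac12(\partial_{a_r}^2\Phi)^2\Bigr]=0 .
\end{equation}
\end{theorem}

One would like to remove the word ``space-like'' from Thm.~\ref{thm:main}, if necessary by changing the equation. This is impossible. A \emph{cube of side $R$} means a translate of $\{0,\dots,R\}^3$.

\begin{theorem}[\textbf{No Closed Equation at Time-Like Points}]\label{thm:nogo}
Let $q\in(0,1)$ and $R\ge1$. There are a finite space-like set $U$, with $\sigma\equiv0$, and cubes $\mathcal B_1,\mathcal B_2$ of side $R$ with the following properties. Every point of $\mathcal B_2$ exceeds every point of $\mathcal B_1$ in all three coordinates. If $\beta_n\equiv1$, and $\alpha_m=q$ for all columns $m$ that meet the cubes, then the probabilities
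\[
F(p,p'),\qquad (p,p')\in\mathcal B_1\times\mathcal B_2,
\]
are algebraically independent polynomials in the remaining parameters $\alpha_m$.
\end{theorem}

Thus no nonzero polynomial difference equation, of any order and degree, whose coefficients involve only the parameters near the two points, holds for the time-like two-point function. The following weaker statement does hold for arbitrary points.

\begin{theorem}[\textbf{Arbitrary Joint Distributions}]\label{thm:contour}
Let $U$ be finite, and let $p_1,\dots,p_k$ be any points lying above sources, ordered so that $m_1\le\dots\le m_k$. With the explicit determinant $\tau_\theta$ defined in \eqref{tau},
\begin{equation}\label{contour}
F(p_1,\dots,p_k)=\oint_{|\theta_1|=2}\!\cdots\oint_{|\theta_k|=2}\tau_\theta(p_1,\dots,p_k)\prod_{i=1}^k\frac{d\theta_i}{2\pi\ii\,(\theta_i-1)} .
\end{equation}
For every $\theta$, $\tau_\theta$ satisfies \eqref{H} in $p_r=(m,n,h)$, provided that $m_i<m$ for $i<r$, that $(m-1,n-1)$ lies above a source, and that $h\ge\sigma(u)$ for all sources $u$ in column $m$.
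\end{theorem}

\begin{remark}[Earlier work]
Space-like joint distributions are known to be determinantal in many cases, see \cite{BF08}. Lem.~\ref{lem:column} is a form of the determinantal transition probabilities of \cite{Sch97,War07,DW08,Joh10}. Imposing a constraint by an integral in $\theta$ is the device used for multi-time distributions in \cite{Joh19,JR21}, see also \cite{Liu22}. It is classical that a multi-component tau function is a scalar tau function in each component \cite{DJKM81}. The closest precedent for moving the points separately is due to Baik, Prokhorov and Silva \cite{BPS23}. For narrow wedge data, they prove that the integrands in the multi-time formula for the fixed point give solutions of matrix KP in the variables of any subset of the points, including a single point. Thm.~\ref{thm:contour} is a discrete counterpart of this for arbitrary boundary data. The rank-one calculations of Section \ref{sec:gen} are standard \cite{Pop89,QR22,Rod25} and are included for completeness.
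\end{remark}

\begin{remark}[Limitations]
For RBM and Push-TASEP, equal times lie on the boundary of the region in Thm.~\ref{thm:particles}. Thm.~\ref{thm:nogo} varies parameters away from the two points, so it does not exclude an equation special to the homogeneous model. Equation \eqref{H} itself does fail in that model (Example \ref{ex}). We prove uniqueness only in the discrete setting. For \eqref{PDE} with $k=1$, see \cite{QR26}.
\end{remark}

\subsection{Outline}
Section \ref{sec:gen} gives determinant solutions of the HBDE, the RBM equation and KP. Section \ref{sec:models} identifies joint distributions with such determinants and proves Thms.~\ref{thm:main}, \ref{thm:particles}, \ref{thm:fp} and \ref{thm:contour}. Section \ref{sec:timelike} proves Thm.~\ref{thm:nogo}. Appendix \ref{app} contains an integration by parts lemma.

\subsection{Preliminaries and Conventions}
Hirota derivatives are defined by $e^{\epsilon D_x}f\cdot g=f(x+\epsilon)g(x-\epsilon)$. We write $[z^j]f$ for a coefficient of the Laurent series of $f$ at $0$, and $[f]_{\le0}$ for the part of that series with exponents at most $0$. An operator acts on a wedge product by acting on every factor. Except in the name of the pushing and blocking updates above, $\wedge$ denotes the wedge product, and $x\vee y=\max(x,y)$. We often suppress the points that are held fixed.

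\section{Determinant General Solutions}\label{sec:gen}

\subsection{The HBDE}
For $p=(m,n,h)$ with $m,n\ge0$, define
\[
A_m(z)=\prod_{i=1}^m(1-\alpha_iz),\quad B_n(z)=\prod_{j=1}^n(z-\beta_j),\quad e_p(z)=\frac{z^{h+n}A_m(z)}{B_n(z)},\quad Q_pf=e_p\,[f/e_p]_{\le0}.
\]
The operator $Q_p$ is a projection on Laurent series at $0$. Its kernel consists of the series of order greater than $h+n$. Its range is spanned by the $e_{m,n,u}$ with $u\le h$, and contains $e_{m,j,u}$ whenever $j\le n$ and $u\le h$. Explicitly,
\begin{equation}\label{Qkernel}
Q_pf(z)=\Res_{w=0}\ \frac{e_p(z)}{e_p(w)}\,\frac{zf(w)}{w(z-w)} .
\end{equation}

\begin{theorem}[\textbf{HBDE General Solutions}]\label{thm:genH}
For any Laurent series $f_1,\dots,f_d$, linear functionals $\lambda_1,\dots,\lambda_d$ and constants $C_{ij}$, the function $\tau_p=\det[C_{ij}+\lambda_i(Q_pf_j)]$ satisfies \eqref{H} for $m,n\ge1$.
\end{theorem}

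\begin{proof}
Let $o=(m-1,n-1,h)$, $\alpha=\alpha_m$ and $\beta=\beta_n$. Put
\[
\psi_1=ze_o,\quad \psi_2=\frac{ze_o}{z-\beta},\quad \phi_1(f)=\Res_{w=0}\frac{f}{w^2e_o},\quad \phi_2(f)=\Res_{w=0}\frac{f}{w(1-\alpha w)e_o}.
\]
By \eqref{Qkernel} and partial fractions, the other five points in \eqref{H} give
\[
\begin{array}{lll}
p&e_p/e_o&Q_p-Q_o\\ \hline
(m-1,n-1,h+1)&z&\Delta_1=\psi_1\otimes\phi_1\\
(m-1,n,h)&z/(z-\beta)&\Delta_2=-\beta\,\psi_2\otimes\phi_1\\
(m,n-1,h)&1-\alpha z&\Delta_3=-\alpha\,\psi_1\otimes\phi_2\\
(m,n,h-1)&(1-\alpha z)/(z-\beta)&\Delta_4=-(1-q)\,\psi_2\otimes\phi_2\\
(m,n,h)&z(1-\alpha z)/(z-\beta)&q(\Delta_1+\Delta_4)+(1-q)(\Delta_2+\Delta_3).
\end{array}
\]
The claim is polynomial in $C$, so we may assume that the matrix $M$ at $o$ is invertible. Let $x_{ab}=\phi_a(f)M^{-1}\lambda(\psi_b)$, where $\phi_a(f)$ is a row and $\lambda(\psi_b)$ a column. The first four ratios $\tau_p/\tau_o$ are $1+x_{11}$, $1-\beta x_{12}$, $1-\alpha x_{21}$ and $1-(1-q)x_{22}$. The fifth is the $2\times2$ determinant
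\[
1+qx_{11}-(1-q)(\beta x_{12}+\alpha x_{21}+qx_{22})-q(1-q)(x_{11}x_{22}-x_{12}x_{21}).
\]
This equals $q(1+x_{11})(1-(1-q)x_{22})+(1-q)(1-\beta x_{12})(1-\alpha x_{21})$, which is \eqref{H}.
\end{proof}

\subsection{RBM Equation}
In the next two results, primes denote derivatives in the height variable.

\begin{theorem}[\textbf{RBM Eq.\ General Solutions}]\label{thm:genRBM}
Let a square matrix $M$, a column $\psi$ and a row $\chi$ be smooth in $(t,s)$ and satisfy
\begin{equation}\label{RBMflows}
\partial_t\psi=-\tfrac12\psi'',\qquad \partial_t\chi=\tfrac12\chi'',\qquad M'=-\psi'\chi,\qquad \partial_tM=\tfrac12(\psi''\chi-\psi'\chi').
\end{equation}
Then $[D_t-\frac12D_s^2]\det(M+\psi\chi)\cdot\det M=0$.
\end{theorem}

\begin{proof}
Adding a multiple of the identity, we may assume locally that $M$ is invertible. Put $[ij]=\chi^{(i)}M^{-1}\psi^{(j)}$, $\Phi=\log|\det M|$ and $\varrho=\det(M+\psi\chi)/\det M=1+[00]$. The claim is equivalent to $\partial_t\varrho=\frac12\varrho''+\varrho\Phi''$. From $\Phi'=-[01]$ and $[ij]'=[i+1,j]+[i,j+1]+[i1][0j]$ we get
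\[
\Phi''=-[11]-[02]-[01]^2,\qquad \varrho''=[20]+[01][10]+\varrho\,(2[11]+[02]+2[01]^2).
\]
Hence $\frac12\varrho''+\varrho\Phi''=\frac12([20]+[01][10]-\varrho[02])$. By \eqref{RBMflows} this is $\partial_t\varrho$.
\end{proof}

\subsection{KP Equation}

\begin{theorem}[\textbf{KP General Solutions}]\label{thm:genKP}
Let $\psi,\phi$ be smooth Hilbert space valued functions of $(t,x,a)$ with
\[
\partial_x\psi=\psi'',\qquad \partial_x\phi=-\phi'',\qquad \partial_t\psi=-\tfrac13\psi''',\qquad \partial_t\phi=-\tfrac13\phi'''.
\]
Suppose that the product of the norms of any derivative of $\psi$ and any derivative of $\phi$ decays exponentially as $a\to\infty$, locally uniformly in $(t,x)$. Let $M=I-\int_a^\infty\psi\otimes\phi$. Where $\det M>0$, the function $\Phi=\log\det M$ satisfies
\begin{equation}\label{KP}
\partial_t\partial_a\Phi+\tfrac14\partial_x^2\Phi+\tfrac1{12}\partial_a^4\Phi+\tfrac12(\partial_a^2\Phi)^2=0 .
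\end{equation}
\end{theorem}

\begin{proof}
We have $M'=\psi\otimes\phi$, $\partial_xM=\psi'\otimes\phi-\psi\otimes\phi'$ and $\partial_tM=-\frac13(\psi''\otimes\phi-\psi'\otimes\phi'+\psi\otimes\phi'')$. With $[ij]=\langle\phi^{(i)},M^{-1}\psi^{(j)}\rangle$, it follows that $\Phi'=[00]$, $\partial_x\Phi=[01]-[10]$ and
\[
[ij]'=[i+1,j]+[i,j+1]-[i0][0j],\qquad \partial_x[ij]=[i,j+2]-[i+2,j]-[i1][0j]+[i0][1j].
\]
Put $X=[03]+[30]$, $Y=[12]+[21]$, $E=[00]([02]+[20])$, $Z=[00][11]$, $C=[01][10]$ and $B=[01]+[10]$. Then
\begin{align*}
3\,\partial_t\partial_a\Phi&=-X+E-C,\\
\partial_x^2\Phi&=X-Y-B^2+2C+2Z,\\
\partial_a^4\Phi+6(\partial_a^2\Phi)^2&=X+3Y-4E-2C-6Z+3B^2 .
\end{align*}
The combination of these lines with weights $4,3,1$ vanishes.
\end{proof}

\section{KPZ Models and Joint Distributions}\label{sec:models}

\subsection{Last Passage Percolation}\label{sec:LPP}
Let $U$ be finite. After a translation, all sources and points have positive coordinates and lie in rows at most $N$. Let $\rho_i(f)$ be the sum of the residues of $f(z)B_{i-1}(z)z^{-i}$ over the set $\{\beta_1,\dots,\beta_N\}$, and let $\hat e_{m,n,h}=e_{m,n,h}/(\beta_n^hA_m(\beta_n))$. Then
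\begin{equation}\label{rho}
\rho_n(\hat e_{m,n,h})=1,\qquad \rho_i(e_{m,n,h})=0\quad(i>n).
\end{equation}
We encode an integer vector $x_l\le\dots\le x_N$ in column $m$ by
\[
\ket{x}_m=\hat e_{m,l,x_l}\wedge\dots\wedge\hat e_{m,N,x_N}.
\]
By \eqref{rho}, $\rho_l\wedge\dots\wedge\rho_N$ takes the value $1$ on $\ket x_m$.

To take expectations we use the Banach space of functions $g/(z^KB_N)$, where $K$ is large and $g$ is bounded and holomorphic in a fixed disc about $0$ containing the $\beta_j$. The $Q_p$ and $\rho_i$ are bounded on this space, and $\|\hat e_{m,n,h}\|\le C^{1+|h|}$. Hence all series and expectations below converge absolutely when the $\alpha_m$ are small enough.

\begin{lemma}[\textbf{Columns}]\label{lem:column}
Let the $\alpha_i$ be small. Let $y_l=x_l+w_{(m,l)}$, and $y_j=(x_j\vee y_{j-1})+w_{(m,j)}$ for $j>l$. Then $\E\ket y_m=\ket x_{m-1}$.
\end{lemma}

\begin{proof}
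Write $E_{j,u}=\hat e_{m-1,j,u}$. With $q=\alpha_m\beta_j$, direct calculation gives
\begin{equation}\label{two}
\sum_{y\ge u}(1-q)q^{y-u}\hat e_{m,j,y}=E_{j,u},\qquad E_{j,u}-E_{j,u-1}\in\C\,E_{j-1,u}\quad(j\ge2).
\end{equation}
Let $\omega_j=\hat e_{m,l,y_l}\wedge\dots\wedge\hat e_{m,j,y_j}$. We prove by induction on $j$ that
\[
\text{(a)}\ \ \E\omega_j=E_{l,x_l}\wedge\dots\wedge E_{j,x_j},\qquad \text{(b)}\ \ \E[\omega_j1_{y_j\ge u}]\wedge E_{j,u}=0\ \text{ for }u>x_j .
\]
For $j=l$ both follow from \eqref{two}. Let $j>l$ and $u\ge x_j$. By \eqref{two}, $E_{j,u\vee y_{j-1}}-E_{j,u}=\sum_{u'>u}c_{u'}1_{y_{j-1}\ge u'}E_{j-1,u'}$ with deterministic $c_{u'}$. So (b) for $j-1$ gives
\begin{equation}\label{star}
\E[\omega_{j-1}\wedge E_{j,u\vee y_{j-1}}]=\E\omega_{j-1}\wedge E_{j,u}.
\end{equation}
Given the lower coordinates, the mean of $\hat e_{m,j,y_j}$ is $E_{j,x_j\vee y_{j-1}}$. Thus \eqref{star} with $u=x_j$ proves (a). For $u>x_j$, the conditional mean of $\hat e_{m,j,y_j}1_{y_j\ge u}$ differs from $E_{j,u\vee y_{j-1}}$ by a multiple of $E_{j,u}$. Thus \eqref{star} proves (b).
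\end{proof}

\begin{lemma}[\textbf{Sources and Constraints}]\label{lem:ops}
Let $\sigma\in\Z$, and let $p=(m,n,h)$ with $l\le n\le N$. Then
\[
(I-Q_{m,l-1,\sigma})\ket x_m=\ket{x\vee\sigma}_m,\qquad \oint_{|\theta|=2}\theta^{-(n-l+1)}\bigl(I+(\theta-1)Q_p\bigr)\ket x_m\,\frac{d\theta}{2\pi\ii\,(\theta-1)}=1_{x_n\le h}\ket x_m .
\]
\end{lemma}

\begin{proof}
If $x_j\ge\sigma$, the $j$-th factor is fixed by $I-Q_{m,l-1,\sigma}$. If $x_j<\sigma$, let $g=e_{m,j,x_j}/e_{m,l-1,\sigma}$. Then $g-[g]_{\le0}$ is a rational function that is bounded at $\infty$, vanishes at $0$, and has denominator dividing $B_j/B_{l-1}$. Such functions are spanned by $e_{m,i,\sigma}/e_{m,l-1,\sigma}$ with $l\le i\le j$. So the $j$-th factor is mapped to a combination of $\hat e_{m,l,\sigma},\dots,\hat e_{m,j,\sigma}$. Applying $\rho_j$ shows that the last coefficient is $1$. Since also $x_i<\sigma$ for $i<j$, the other terms drop out of the wedge product.

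For the second identity, $(I+(\theta-1)Q_p)\ket x_m$ is a polynomial in $\theta$ that equals $\ket x_m$ at $\theta=1$. The integral is the sum of its coefficients of degree at least $n-l+1$. If $x_n\le h$, the factors with $j\le n$ lie in the range of $Q_p$, so the polynomial is divisible by $\theta^{n-l+1}$. If $x_n>h$, the factors with $j\ge n$ lie in the kernel, so the degree is at most $n-l$.
\end{proof}

We now define $\tau_\theta$. We keep a list of functions $f_l,\dots,f_N$, which is initially empty, with $l=N+1$. Go through the columns from left to right. In each column, treat first the sources, from top to bottom, and then the points, in the order of their indices.
\begin{itemize}
\item At a source $(m,l')$ of height $\sigma$ we have $l'\le l$, because $U$ is space-like. Apply $I-Q_{m-1,l-1,\sigma}$ to each function in the list. Then create $f_j=\hat e_{m-1,j,\sigma}$ for $l'\le j<l$, and set $l=l'$.
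\item At the point $p_i$, apply $I+(\theta_i-1)Q_{p_i}$ to each function in the list, and put $d_i=n_i-l+1$.
\end{itemize}
With the final list, set
\begin{equation}\label{tau}
\tau_\theta(p_1,\dots,p_k)=\theta_1^{-d_1}\cdots\theta_k^{-d_k}\det[\rho_i(f_j)]_{l\le i,j\le N}.
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:contour}]
The left side of \eqref{contour} is a polynomial in the $\alpha_m$, since it is a finite sum over the weights that lie above a source and below a point. The right side is rational in the $\alpha_m$. So we may assume that the $\alpha_m$ are small.

Run the model in the order used to define $\tau_\theta$, keeping a vector $(x_l,\dots,x_N)$. At a source, replace $x$ by $x\vee\sigma$ and create the new coordinates with value $\sigma$. After the sources of column $m$, apply the update of Lem.~\ref{lem:column}. The result is $(G(m,j))_{l\le j\le N}$. By Lems.~\ref{lem:column} and \ref{lem:ops}, the following holds at every stage. The expectation of $\ket x$ on the event that the constraints met so far hold is the contour integral of $\prod\theta_i^{-d_i}f_l\wedge\dots\wedge f_N$ over the variables introduced so far. Applying $\rho_l\wedge\dots\wedge\rho_N$ at the end gives \eqref{contour}.

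Now let $p_r$ range over the six points in \eqref{H}. It is either the first point treated in column $m$, or the last one in column $m-1$. In the second case $p_r=(m-1,n',h')$ with $n'\ge n-1$ and $h'\ge h$. We claim that its step can be moved past each source step of column $m$. By hypothesis $n'\ge l$ and $h'\ge\sigma$. So $Q_{p_r}$ has larger range and smaller kernel than $Q_{m-1,l-1,\sigma}$, and the two projections commute. The newly created functions lie in the range of $Q_{p_r}$. After the move each of them gains a factor $\theta_r$, and this is cancelled by the increase in $d_r$.

Thus for all six points the step for $p_r$ may be performed on the same list and followed by the same linear operations. Up to a common constant, $\tau_\theta$ is then $\theta_r^{-n_r}$ times a determinant as in Thm.~\ref{thm:genH}. The factor $\theta_r^{-n_r}$ contributes equally to the three terms of \eqref{H}.
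\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Exhausting $U$ by finite sets and using monotone convergence, we may assume that $U$ is finite. Delete the points $p_i$, $i\ne r$, that lie above no source. Each remaining site $v_i$, $i\ne r$, is either \emph{northwest} ($m_i<m$, $n_i\ge n$) or \emph{southeast} ($m_i\ge m$, $n_i<n$). We can therefore index the points so that $m_i$ is nondecreasing and $n_i$ is nonincreasing, for all six positions of $p_r$ in \eqref{H}.

\emph{Case 1: $(m-1,n-1)$ lies above a source.} Then all sources in column $m$ are in rows below $n$. If one of them has height greater than $h$, then $F_{m,n,h}=F_{m,n-1,h}=F_{m,n,h-1}=0$ and \eqref{H} is trivial. Otherwise $\tau_\theta$ satisfies \eqref{H} by Thm.~\ref{thm:contour}.

We claim that the determinant in \eqref{tau} has degree at most $d_s$ in $\theta_s$, for every $s$. Let $l$ have its value at the step for $p_s$. This step and all later ones change a function only by elements in the range of projections $Q_{m',n',h'}$ with $n'\le n_s$. By \eqref{rho}, the $N-n_s$ rows with $i>n_s$ are therefore independent of $\theta_s$. They also vanish on all functions created later. Only the $N-l+1$ functions present at step $s$ depend on $\theta_s$, and they are affine in it. In each nonzero term of the determinant, $N-n_s$ of them are paired with the rows $i>n_s$. So the degree is at most $n_s-l+1=d_s$.

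Hence $\tau_\theta$ is a polynomial in $\theta_1^{-1},\dots,\theta_k^{-1}$, and \eqref{contour} says that $F=\lim_{\theta\to\infty}\tau_\theta$. Equation \eqref{H} passes to this limit.

\emph{Case 2: $(m-1,n-1)$ lies above no source.} Let $\mathcal N$ and $\mathcal S$ be the events that the northwest and the southeast constraints hold. Let $\mathcal N'=\mathcal N\cap\{G(m-1,n)\le h\}$ and $\mathcal S'=\mathcal S\cap\{G(m,n-1)\le h\}$. The events $\mathcal N,\mathcal N'$ depend on weights in columns less than $m$, and $\mathcal S,\mathcal S'$ depend on weights in rows less than $n$. No site of both kinds lies above a source, so the two pairs are independent. Thus $F_{m-1,n-1,h'}=\PP(\mathcal N)\PP(\mathcal S)$ for all $h'$, and
\[
F_{m-1,n,h}F_{m,n-1,h}=\PP(\mathcal N)\PP(\mathcal S)\PP(\mathcal N'\cap\mathcal S').
\]
The weight $w_{(m,n)}$ is geometric and affects no other constraint, and $h\ge\sigma(m,n)$ if $(m,n)\in U$. Therefore $F_{m,n,h}-qF_{m,n,h-1}=(1-q)\PP(\mathcal N'\cap\mathcal S')$. These identities give \eqref{H}.

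\emph{Uniqueness.} By (i) and (ii) it suffices to consider distinct sites lying above sources, with $h_i\ge\sigma(u)$ for all sources $u\le v_i$. Choose a maximal site $v_r$ and use \eqref{H} there. All six configurations are space-like. We induct first on the sum over $i$ of the number of sites between $U$ and $v_i$, and then on $\sum_ih_i$. This determines every term except $F_{m,n,h}$. Its coefficient $F_{m-1,n-1,h}$ is positive, because the constraints hold when the finitely many relevant weights vanish.
\end{proof}

\subsection{Exclusion Models}\label{sec:excl}
We prove Thm.~\ref{thm:particles} for models (2)--(6), using $\beta_n\equiv1$ and $\alpha_m\equiv q$.

In models (2), (4) and (5), let $T(m,n)$ be the first time at which $Y_n+n\ge m$. Then
\[
\{Y_n(t)>a\}=\{T(a+n+1,n)\le t\}.
\]
Changing the wall after the last relevant time, we may assume that all $T(m,0)$ are finite. The set $\mathcal D=\{(m,n):n\ge1,\ m>y_n+n\}$ is closed upwards, and $T=0$ at the other sites with $n\ge1$. Let $U$ consist of the sites of $\mathcal D$ whose left or lower neighbour is not in $\mathcal D$. This set is space-like. For $(m,n)\in U$, put $b=T(m,0)$ if $n=1$, and $b=0$ otherwise.

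\subsubsection{Discrete time}
In model (4), $T(m,n)=\bigl(T(m-1,n)\vee T(m,n-1)\bigr)+1+w_{(m,n)}$ on $\mathcal D$. So $T-m-n=G$ on $\mathcal D$, with $\sigma=b+1-m-n$. Equation \eqref{H} at $m=a+n+1$ and $h=t+1-m-n$ reads
\[
F_{t+1,a,n}F_{t-1,a,n-1}=(1-q)F_{t,a-1,n}F_{t,a+1,n-1}+qF_{t,a,n}F_{t,a,n-1},
\]
which is (4). In model (5), $T(m,n)=\bigl((T(m-1,n)+1)\vee T(m,n-1)\bigr)+w_{(m,n)}$ on $\mathcal D$. So $T-m=G$, with $\sigma=(b\vee1)-m$. Equation \eqref{H} at $h=t+1-m$ reads
\begin{equation}\label{five}
F_{t+1,a,n}F_{t,a,n-1}=(1-q)F_{t,a-1,n}F_{t+1,a+1,n-1}+qF_{t,a,n}F_{t+1,a,n-1},
\end{equation}
which is (5). The exceptional case of Thm.~\ref{thm:main} does not occur for $n\ge2$. Finally, if $Y$ follows model (6), then $Y_n(t)+t$ follows model (5). Equation (6) is \eqref{five} for this system at position $a+t+1$.

\subsubsection{TASEP}
Here $T$ is LPP with rate one exponential weights and $\sigma=b$. It is the almost sure limit of $\epsilon G$ under the usual coupling, with $q=1-\epsilon$ and source heights $\lfloor b/\epsilon\rfloor$. Write $f_h=F_{m,n,h}$, $g_h=F_{m-1,n-1,h}$ and $e_h=F_{m-1,n,h}F_{m,n-1,h}$. Where $g_h>0$, \eqref{H} becomes
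\[
\frac{f_h}{g_{h+1}}-\frac{f_{h-1}}{g_h}=\epsilon\Bigl(\frac{e_h}{g_hg_{h+1}}-\frac{f_{h-1}}{g_h}\Bigr).
\]
Sum over an interval of $t=\epsilon h$ on which the limit of $g$ is positive. Since $g$ is monotone, bounded convergence gives the integrated form of $(f/g)'=e/g^2-f/g$. Each site of $\mathcal D$ carries its own exponential weight. Conditioning on the others shows that the limits $f$ and $g$ are $C^1$ in $t>0$ away from the jump times of the wall. Hence $gf'-fg'=e-fg$, which is (2). Where $g=0$ we have $f=e=0$, and (2) is trivial.

\subsubsection{Push-TASEP}
Let $Z_n=-Y_n-n$, so that $\{Y_n(t)>a\}=\{Z_n(t)\le h\}$ with $h=-a-n-1$. Take $q=\epsilon$. Place sources at $(1,n)$ with height $Z_n(0)$ and at $(m,1)$ with height $Z_0(m\epsilon)$, using the larger height at $(1,1)$. As $\epsilon\to0$ the rows of weights converge to independent Poisson processes, and $G(\lceil t/\epsilon\rceil,n)$ converges to $Z_n(t)$ in finite-dimensional distributions. With $f_m=F_{m,n,h}$ and $g_m=F_{m,n-1,h}$, \eqref{H} becomes
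\[
\frac{f_m}{g_m}-\frac{f_{m-1}}{g_{m-1}}=\epsilon\,\frac{F_{m,n,h-1}F_{m-1,n-1,h+1}-f_{m-1}g_m}{g_mg_{m-1}} .
\]
Between the jump times of the wall and the other times $t_i$, the limits are $C^1$ in $t$, because only finitely many states of the Markov chain contribute. On such an interval the limit of $g$ is either positive or identically zero. In the first case we sum and pass to the limit as before, which gives (3). In the second case every term of (3) vanishes.

\subsection{Reflected Brownian Motions}
We prove Thm.~\ref{thm:particles} for model (1). Put $X_n=-Y_n$, $x_n=-y_n$, $b=-Y_0$ and $s_i=-a_i$. We may assume that $s_i>b(t_i)$ for all $i$, since otherwise $F$ vanishes. We compute $\PP(X_{n_i}(t_i)\le s_i\text{ for all }i)$. The result is continuous in the $s_i$, so it equals $F$.

Let $H_t=e^{t\partial^2/2}$ and $v_j^x(u)=(u-x)^{j-1}1_{u>x}/(j-1)!$. For smooth $f$ decaying rapidly at $-\infty$, let
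\[
\sQ_{n,s}f=\int_{-\infty}^sf^{(n)}(x)\,v_n^x\,dx .
\]
This function agrees with $f$ up to $s$, and beyond $s$ it is the Taylor polynomial of $f$ at $s$ of degree $n-1$. For a list $f=(f_1,\dots,f_n)$ put $P_f(y)=\det[f_i^{(j)}(y_j)]_{i,j\le n}$, and write $v^x=(v_1^{x_1},\dots,v_n^{x_n})$. Warren \cite{War07} proved that, without a wall, the transition density of $(X_1,\dots,X_n)$ from $x$ to $y_1\le\dots\le y_n$ in time $t$ is $P_{H_tv^x}(y)$.

\emph{Step 1: a discretized wall.} Let $\pi$ be a finite set of times that avoids the $t_i$. Remove the wall, and instead replace $X$ by $X\vee b(t)$ at each time $t\in\pi$. Let $W_{t,t'}$ be the heat flow from time $t$ to $t'$, interrupted at each time in $\pi$ by multiplication by the indicator of the half-line above the wall.

Apply Lem.~\ref{lem:ibp} to $g_l(x)=\int\kappa_lv_n^x$, where the $\kappa_l$ are Schwartz functions. Since $-\partial_xv_j^x=v_{j-1}^x$, we obtain
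\begin{equation}\label{wedgeint}
\int_{x_1\le\dots\le x_n\le s}P_f(x)\,\textstyle\bigwedge v^x\,dx=\bigwedge\sQ_{n,s}f .
\end{equation}
With $s=\infty$ and Warren's formula, this gives $\E\bigwedge v^{X(t)}=\bigwedge H_tv^x$ in the absence of a wall. Also $\bigwedge v^{x\vee c}=\bigwedge1_{(c,\infty)}v^x$, by triangularity. Hence the transition density of the discretized system is $P_{Wv^x}$. Suppose that the first $n$ particles have (defective) density $P_f$ at time $t$, and that we impose $X_n(t)\le s$. By \eqref{wedgeint}, their density at a later time $t'\notin\pi$ is $P_{W_{t,t'}\sQ_{n,s}f}$.

Next, integrate $P_f1_{x_n\le s}$ over $x_n,\dots,x_{n'+1}$ in turn. This replaces $f^{(j)}(x_j)$ by $f^{(j-1)}(s)$ for $n'<j\le n$, because each lower limit produces a repeated row. By Laplace expansion, the result is a linear combination of functions $P_{\tilde f}1_{x_{n'}\le s}$ with sublists $\tilde f$ of length $n'$. We can therefore iterate. Put $N=n_1$ and $n_{k+1}=0$, and define row vectors of $N$ functions by
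\[
f^1=W_{0,t_1}v^x,\qquad f^{i+1}=W_{t_i,t_{i+1}}\sQ_{n_{i+1},s_i}f^i .
\]
Then $F$ is the determinant of the $N\times N$ matrix whose $j$-th row is $\partial^{j-1}f^i(s_i)$ for $n_{i+1}<j\le n_i$. This holds for any weakly decreasing labels $n_i$.

\emph{Step 2: the flows.} Write $(t,s,n)=(t_r,s_r,n_r)$, $n'=n_{r+1}$ and $f=f^r$. For a function $g$ that equals a polynomial $P$ near $+\infty$, define a column $\lambda(g)\in\R^N$ as follows. For $j\le n'$, $\lambda_j(g)$ is the entry that the recipe above produces in row $j$ when $g$ is used in place of $\sQ_{n',s}f$. For $n'<j\le n$, $\lambda_j(g)=\partial^{j-1}(H_{-t}P)(0)$. For $j>n$, $\lambda_j=0$. Put
\[
\psi=\lambda(v_n^s),\qquad \chi=f^{(n-1)}(s),\qquad M=\lambda(\sQ_{n-1,s}f)=-\int_{-\infty}^s\psi'\chi .
\]
The $n$-th row of $M$ is zero. Since $\sQ_{j,s}f-\sQ_{j-1,s}f=f^{(j-1)}(s)v_j^s$, row operations give
\begin{equation}\label{Fn}
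F_n=\det(C+M+\psi\chi),\qquad F_{n-1}=\det(C+M+\mathbf e_nc).
\end{equation}
Here $\mathbf e_n$ is the $n$-th unit column, $C$ consists of the rows $j>n$, and $c=\partial^{n-1}f^{r-1}(s_{r-1})$, with $c=\mathbf e_n^{T}$ if $r=1$. Neither $C$ nor $c$ depends on $(t,s)$.

Between the times in $\pi$, $\psi$ solves the backward and $\chi$ the forward heat equation on the whole line. The integral formula for $M$ then gives \eqref{RBMflows}. For $s>b(t)$, the cutoff at a time $t\in\pi$ does not change $\psi$ or $\chi$. It does not change $M$ either, because it commutes with Taylor continuation at $s$. So \eqref{RBMflows} holds throughout the region $s>b(t)$, $t_{r-1}<t<t_{r+1}$, where $t_0=0$ and $t_{k+1}=\infty$.

\emph{Step 3: the limit.} Let $\pi$ increase to a dense set. In the last passage representation of $X$, discretizing the wall only restricts to $\pi$ the times at which a path may leave the wall. So the discretized system increases to $X$ by continuity, and the probabilities converge.

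The function $W_{t,t'}g$ is a Brownian expectation of $g$ times an indicator that decreases as $\pi$ grows. It therefore converges pointwise and is dominated by $H_{t'-t}|g|$. Above the wall it solves the heat equation, so its derivatives converge there as well. By induction on $i$, all $f^i$ and their Taylor polynomials at $s_i$ converge, with uniform polynomial bounds. Hence $C,c,M,\psi,\chi$ converge, locally boundedly in the region above. By interior estimates for the heat equation, \eqref{RBMflows} holds in the limit. Formula \eqref{Fn} holds in the limit outside a countable set of times, and hence everywhere by continuity of the paths.

Finally, apply Thm.~\ref{thm:genRBM} to $C+M+\epsilon\,\mathbf e_nc$. The two determinants are $F_n+O(\epsilon)$ and $\epsilon F_{n-1}$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives (1). This completes the proof of Thm.~\ref{thm:particles}. \qed

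\subsection{The KPZ Fixed Point}
Let
\begin{equation}\label{S}
\cS_{t,x}(z)=\frac1{2\pi\ii}\int_{\operatorname{Re}w=\gamma}e^{tw^3/3+xw^2+zw}\,dw,\qquad t\gamma+x>0 .
\end{equation}
For $t>0$ this is the Airy-type kernel of \cite{MQR21}, and for $t=0$ it is the kernel of $e^{x\partial^2}$. Let $B$ be a Brownian motion with diffusion coefficient $2$. Let $T_\pm$ be its hitting time of the hypograph of $s\mapsto\hh_0(\pm s)$, $s\ge0$, and put
\[
\cS^\pm_{t,x}(y,u)=\E_{B(0)=y}\bigl[\cS_{t,x-T_\pm}(B(T_\pm)-u)1_{T_\pm<\infty}\bigr].
\]
We give each point its own time, and define on $\bigoplus_iL^2(a_i,\infty)$ the kernel
\begin{align*}
K_{ij}(u,v)=-\cS_{t_j-t_i,x_j-x_i}(u-v)1_{i<j}+\int_\R\Bigl(&\cS^-_{t_i,-x_i}(y,u)\cS_{t_j,x_j}(y-v)+\cS_{t_i,-x_i}(y-u)\cS^+_{t_j,x_j}(y,v)\\
&-\cS^-_{t_i,-x_i}(y,u)\cS^+_{t_j,x_j}(y,v)\Bigr)dy .
\end{align*}
When $t_1=\dots=t_k=t$, the determinant $\tau=\det(I-K)$ equals $\PP(\hh(t,x_i)\le a_i\text{ for all }i)$ and is positive. This is the formula of \cite{MQR21}, as stated in \cite[Sec.~1.1]{QR22}. For unequal times $\tau$ is only an auxiliary function.

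\begin{proof}[Proof of Thm.~\ref{thm:fp}]
We first check that $\tau$ is smooth near equal times. Below, $\partial$ denotes any derivative in $t,x,u,v$. The bounds are locally uniform in the parameters and hold for $u,v$ bounded below.

For every large $\gamma$, \eqref{S} gives $|\partial\cS_{t,x}(y-u)|\le Ce^{\gamma(y-u)}$. Write $T=T_\pm$. On the contour $\operatorname{Re}w=\gamma+2T/t$, the leading term of the exponent is $-4T^3/(3t^2)$. Since $B(T)\le A(1+T)$, we obtain
\[
|\partial\cS_{t,x-T}(B(T)-u)|\le Ce^{-cT^3}e^{\gamma(B(T)-u)} .
\]
Now use the martingales $e^{\kappa B(s)-\kappa^2s}$ with $\kappa=\gamma$ and $\kappa=-3\gamma$, and again $B(T)\le A(1+T)$. This gives
\[
|\partial\cS^\pm_{t,x}(y,u)|\le Ce^{-\gamma u}\min(e^{\gamma y},e^{-3\gamma y}).
\]
After inserting weights $e^{\pm2\gamma(y\vee0)}$, the integral in $K_{ij}$ is therefore an inner product $\langle\phi_i(u),\psi_j(v)\rangle$ in $L^2(\R)^3$, with $\|\partial\phi_i(u)\|,\|\partial\psi_i(u)\|\le Ce^{-\gamma u}$. For the first term of $K_{ij}$, use the contour $\operatorname{Re}w=-(i+j)/2$, which is allowed when $|t_j-t_i|$ is small. Altogether, the conjugated kernel $e^{iu}K_{ij}(u,v)e^{-jv}$, where $i,j$ are the indices, is $O(e^{-(u+v)/2})$ together with all its derivatives. So it is trace class and depends smoothly on the parameters in trace norm.

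Fix $r$, and let $o$ stand for the other indices, in which we use the conjugated kernel. The block $K_{oo}$ does not involve $(t_r,x_r,a_r)$. Near equal times $I-K_{oo}$ is invertible, because at equal times its determinant is a $(k-1)$-point distribution function. The Schur complement gives $\tau=\det(I-K_{oo})\det(I-\tilde K)$, where $\tilde K(u,v)=\langle\phi(u),\psi(v)\rangle$ on $L^2(a_r,\infty)$ and
\[
\phi(u)=\bigl(\phi_r(u),K_{ro}(u,\cdot)\bigr),\qquad \psi(v)=\bigl(\psi_r(v),(I-K_{oo})^{-1}K_{or}(\cdot,v)\bigr).
\]
By \eqref{S}, these functions satisfy the flows of Thm.~\ref{thm:genKP} in $(t_r,x_r)$. Moreover $\|\partial\phi(u)\|\le Ce^{-(r+1/2)u}$ and $\|\partial\psi(v)\|\le Ce^{(r-1/2)v}$. By cyclicity, $\det(I-\tilde K)=\det(I-\int_{a_r}^\infty\psi\otimes\phi)$. So $\log\tau$ satisfies \eqref{KP} in $(t_r,x_r,a_r)$.

Apply $\prod_{i\ne r}\partial_{a_i}$ to this equation and sum over $r$. The times then enter only through $\sum_r\partial_{t_r}$, which is $\partial_t$ at equal times. This gives \eqref{PDE}.
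\end{proof}

\section{Time-Like Points}\label{sec:timelike}

\begin{example}\label{ex}
Take $\alpha_m\beta_n\equiv q$, a single source at $(1,1)$ of height $0$, and $p_1=(1,1,1)$. As a function of $p_2$,
\begin{gather*}
F_{2,2,2}=(1-q)^4(1+4q+9q^2+4q^3+q^4),\qquad F_{2,2,1}=(1-q)^4(1+4q+q^2),\\
F_{1,2,2}=F_{2,1,2}=(1-q)^2(1+2q+2q^2),\qquad F_{1,1,2}=F_{1,1,3}=1-q^2 .
\end{gather*}
The two sides of \eqref{H} at $(2,2,2)$ differ by $q^5(1-q)^5$.
\end{example}

The idea behind Thm.~\ref{thm:nogo} is that the distant parameters can turn the integral in \eqref{contour} into an arbitrary linear functional of a polynomial in $\theta$. It then suffices to make the polynomials for different pairs of points linearly independent.

\begin{proof}[Proof of Thm.~\ref{thm:nogo}]
Since $F$ is a polynomial in the $\alpha_m$, we may give the free parameters complex values. We must show that the vectors $(F(p,p'))_{p,p'}$ are Zariski dense in $\C^S$, where $S=(R+1)^6$.

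Let $\mathcal B_a=(m_a,n_a,h_a)+\{0,\dots,R\}^3$. Choose, in this order,
\begin{gather*}
J=S(R+3),\quad J'=2J+R,\quad n_1=2J,\quad n_2=2J+J',\quad N=n_2+R,\quad K'=N+7R+1,\\
d=n_1+K'+R+1,\quad h_1=d+R,\quad h_2=h_1+n_1+5R,\quad K=h_2+R+N+1,\\
m_1=KN+1,\quad m_2=m_1+R+K'+1,\quad M=m_2+R .
\end{gather*}
Place sources of height $0$ at $(K(N-j)+1,j)$ for $1\le j\le N$. The free columns are the $KN$ \emph{early} columns before $\mathcal B_1$ and the $K'$ \emph{middle} columns between the cubes. We write $p=(m,n,h)\in\mathcal B_1$, $p'=(m',n',h')\in\mathcal B_2$ and $\eta=\theta-1$.

\emph{Step 1: the early columns give arbitrary initial functions.} Apply \eqref{contour} with top row $n'$. The projections at the sources act trivially, so the list before the two points is $f_j=\hat e_{K(N-j),j,0}$. The integral for $p'$ selects the top coefficient, which is the determinant of $\rho_i(Q_{p'}\,\cdot\,)$, $i\le n'$. These functionals vanish on $f$ whenever $[z^{h'+i}]f/A_{m'}=0$ for $1\le i\le n'$, since $Q_{p'}f$ is then a Laurent polynomial. So their determinant is a constant times the determinant of these $n'$ coefficients. Testing on $\ket{h',\dots,h'}_{m'}$ shows that the constant is $\pm A_{m'}(1)^{n'}$.

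From now on we omit the early columns from $A$, $e$ and $Q$. Then
\begin{equation}\label{Fdet}
F(p,p')=\pm A_{m'}(1)^{n'}\sum_{k\ge n}[\theta^k]\det\Bigl[[z^{h'+i}]\frac{g_j+\eta Q_pg_j}{A_{m'}}\Bigr]_{i,j\le n'},\qquad g_j=\frac{z^jP_j(1)}{(z-1)^jP_j(z)},
\end{equation}
where $P_j=\prod_{K(N-j)<i\le KN}(1-\alpha_iz)$. The right side depends only on the $g_j$ modulo $z^K$. Each $P_j/P_{j-1}$ is an arbitrary polynomial of degree at most $K$ with constant term $1$. So, modulo $z^K$, the $g_j$ can be any series of order exactly $j$. Adding multiples of earlier $g$'s to later ones does not change \eqref{Fdet}. By Gaussian elimination, it therefore suffices to prove that \eqref{Fdet} takes every value in $\C^S$ when $g_1,\dots,g_N\in z\C[[z]]$ are arbitrary and the middle parameters are suitably fixed.

\emph{Step 2: the columns of the determinant can be prescribed.} For a series $g$, let $\mathbf y(g)$ be the sequence $[z^k]g/A_M$ on the window $h_2-R<k\le h_2+R+N$. As $A_M/A_{m'}=(1-qz)^{M-m'}$, the $j$-th column in \eqref{Fdet} depends only on $\mathbf y(g_j+\eta Q_pg_j)$. Let $\sol\xi$ denote the sequence $\xi^{-k}$. If the columns correspond to $\sol{\xi_1},\dots,\sol{\xi_{n'}}$, then the determinant is
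\[
\Delta_{p'}(\xi)=\prod_{a<b\le n'}(\xi_b^{-1}-\xi_a^{-1})\prod_{a\le n'}\xi_a^{-h'-1}(1-q\xi_a)^{M-m'} .
\]
Fix distinct $\xi_1,\dots,\xi_N\notin\{0,1,1/q\}$. Let $o=(m_1,n_1,h_1)$ and $\psi_0=ze_o/(z-1)^R$. We choose the middle parameters so that
\begin{equation}\label{middle}
[z^k]\,\psi_0/A_M=\sum_{a\le J}(\xi_a-1)^{-R}\xi_a^{-k}\qquad\text{for }h_2-4R+2\le k\le h_2+R+N .
\end{equation}
This is possible because $\psi_0/A_M$ is $z^{h_1+n_1+1}$ times a fixed unit divided by the product $P$ of the middle factors. So \eqref{middle} can be solved for the first $N+6R-1$ nonconstant coefficients of $P$. We use the remaining coefficients to arrange $\deg P=K'$ and $P(1)\ne0$.

Three kinds of series are now available.

(a) Series of order greater than $h_1+n_1+2R$ are killed by every $Q_p$, and $\mathbf y$ takes every value on them.

(b) The series $A_{m_1+R}\,\pi/(z-1)^{n_1}$, with $\pi\in\operatorname{span}(z,\dots,z^d)$, are fixed by every $Q_p$. Again $\mathbf y$ takes every value on them. Indeed, dividing by $A_M$ gives $\pi/D_0$ with $\deg D_0=d$. If $d$ consecutive coefficients of positive index vanish, then running the linear recurrence backwards shows that $\pi=0$. So any $d$ consecutive coefficients can be prescribed, and the window has length at most $d$.

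(c) Let $\chi_p=e_p/e_o$ and $\Gamma_p(z,w)=(\chi_p(z)/\chi_p(w)-1)/(z-w)$. By \eqref{Qkernel},
\[
(Q_p-Q_o)g=ze_o(z)\Res_{w=0}\frac{\Gamma_p(z,w)\,g(w)}{we_o(w)} .
\]
As a function of $w$, $\Gamma_p$ lies in the space $\Omega$ of polynomials of degree less than $3R$ divided by $w^{2R}(1-qw)^R$. For each nonzero $\omega\in\Omega$, the function $\omega/(we_o)$ has a pole of order at least $2$ at $0$. So every linear functional on $\Omega$ has the form $\omega\mapsto\Res_0\omega g/(we_o)$ with $g\in z\C[z]$. Choose $g$ so that this functional is evaluation at a given $w\notin\{0,1,1/q\}$. As $(z-1)^R\Gamma_p(z,w)$ is a polynomial in $z$ of degree less than $3R$, \eqref{middle} gives
\[
\mathbf y\bigl((Q_p-Q_o)g\bigr)=\sum_{a\le J}\Gamma_p(\xi_a,w)\sol{\xi_a}\qquad\text{for all }p\in\mathcal B_1 .
\]

By adding series of types (a) and (b), we can prescribe $\mathbf y(g)$ and $\mathbf y(Q_og)$ without changing $(Q_p-Q_o)g$. Hence, for generic $w_j$ and any $\epsilon_j,c_j,c_j'$, we can arrange that, for all $p\in\mathcal B_1$,
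\[
\mathbf y(g_j+\eta Q_pg_j)=
\begin{dcases}
\sol{\xi_j}+\eta\epsilon_j\sum_{a\le J}\frac{\chi_p(\xi_a)}{\chi_p(w_j)}\frac{\sol{\xi_a}}{\xi_a-w_j},&j\le J,\\
\sol{\xi_j}+\eta\epsilon_j\sol{w_j},&J<j\le2J,\\
(c_j+c_j'\theta)\sol{\xi_j},&2J<j\le n_2,\\
\sol{\xi_j},&n_2<j\le N .
\end{dcases}
\]

\emph{Step 3: reduction to linear independence.} With this choice the determinant in \eqref{Fdet} equals
\[
D(\theta)\sum_{I\subset\{1,\dots,2J\}}\eta^{|I|}W_I(p,p')\prod_{j\in I}\epsilon_j,\qquad W_I(p,p')=\det\Bigl[\frac1{\xi_a-w_j}\Bigr]_{a,j\in I_0}\prod_{j\in I_0}\frac{\chi_p(\xi_j)}{\chi_p(w_j)}\cdot\Delta_{p'}(\xi^I).
\]
Here $I_0=I\cap\{1,\dots,J\}$, and $\xi^I$ has $w_j$ in place of $\xi_j$ for $j\in I\setminus I_0$. The factor $D=\prod(c_j+c_j'\theta)$ is an arbitrary polynomial of degree at most $J'$. Let $f_{p,p'}(\theta)$ be $\theta^{J'-n}$ times the sum over $I$. It is a polynomial of degree at most $J'$, and
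\[
F(p,p')=\pm A_{m'}(1)^{n'}\ell(f_{p,p'}),\qquad \ell(f)=\sum_{k\ge J'}[\theta^k](Df).
\]
Since $\ell(\theta^i)=\sum_{k\ge J'-i}[\theta^k]D$, every linear functional on polynomials of degree at most $J'$ arises as $\ell$. It remains to make the $S$ polynomials $f_{p,p'}$ linearly independent.

\emph{Step 4: linear independence.} Let $\epsilon_1,\epsilon_{J+1},\epsilon_2,\epsilon_{J+2},\dots$ be $\Lambda^{2J},\Lambda^{2J-1},\dots,\Lambda$. As $\Lambda\to\infty$, the suitably normalized coefficient of $\eta^{2i}$ in $f_{p,p'}$ tends to $W_{I_i}(p,p')$, where $I_i=\{1,\dots,i\}\cup\{J+1,\dots,J+i\}$. Put
\[
r_i(z)=\prod_{j\le i}\frac{z-\xi_j}{z-w_j},\qquad \tilde r_i(z)=\prod_{J<j\le J+i}\frac{z-w_j}{z-\xi_j}.
\]
Up to a nonzero factor depending only on $i$ and one depending only on $p'$, $W_{I_i}(p,p')$ equals
\[
r_i(0)^{h+n}\,r_i(1/q)^{m}\,r_i(1)^{-n}\;\tilde r_i(0)^{-h'-n'}\,\tilde r_i(1/q)^{-m'}\prod_{n_2<b\le n'}\tilde r_i(\xi_b).
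\]
For distinct pairs $(p,p')$, these are distinct Laurent monomials in three values of $r_i$ and $R+2$ values of $\tilde r_i$. Take $i=b(R+3)$ for $b=1,\dots,S$. From one such $i$ to the next, each of $r_i$ and $\tilde r_i$ acquires a free monic polynomial factor of degree $R+3$, in the denominator and the numerator respectively. Such a polynomial can take arbitrary values at $R+2$ given points. So the $S$ tuples of values are jointly generic. Distinct monomials are linearly independent, and therefore the $S\times S$ matrix $(W_{I_i}(p,p'))$ is nonsingular for generic $w_j$. For large $\Lambda$ the $f_{p,p'}$ are then linearly independent.
\end{proof}

\appendix
\section{An Elementary Lemma}\label{app}
The following is a continuous version of a summation by parts identity used in \cite{Joh10,Joh19}.

\begin{lemma}[\textbf{Integration by Parts}]\label{lem:ibp}
Let $f_i,g_l$ be smooth, with all derivatives of polynomial growth. Suppose that the $f_i$ and their derivatives decay rapidly at $-\infty$. If $s=\infty$, suppose also that the $g_l$ and their derivatives decay rapidly at $+\infty$. Then
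\[
\int_{x_1\le\dots\le x_n\le s}\det[f_i^{(j)}(x_j)]\det[(-\partial)^{n-j}g_l(x_j)]\,dx=\det\Bigl[\int_{-\infty}^sf_i^{(n)}g_l\Bigr].
\]
\end{lemma}

\begin{proof}
Consider the same integral with $\nu_j$ derivatives on $f$ and $n-\nu_j$ derivatives on $g$ in the variable $x_j$. Let $j<n$ and $\nu_{j+1}=\nu_j+1$, and suppose that either $j=1$ or $\nu_{j-1}=\nu_j$. Then integration by parts in $x_j$ raises $\nu_j$ by one. The boundary term at $x_{j+1}$ vanishes because the second determinant has two equal columns. The boundary term at $x_{j-1}$ vanishes because the first determinant does, or by decay if $j=1$.

Start from $\nu_j=j$. For $c=1,\dots,n-1$ in turn, raise $\nu_c,\nu_{c-1},\dots,\nu_1$. At the end all $\nu_j$ equal $n$, and Andr\'eief's identity applies.
\end{proof}

\end{document}
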